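\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz,enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\mnd}[2]{\mathbb{M}^{\mathrm{nd}}_{#1,#2}}
\newcommand{\mndexp}[2]{\mathbb{M}^{\mathrm{nd}}_{#1,\underline{#2}}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\egon}{egon}
\DeclareMathOperator{\lw}{lw}
\DeclareMathOperator{\conv}{conv}

\title[The dimension of the $d$-gonal locus]{An elementary proof of the dimension theorem for the $d$-gonal locus of tropical plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leitz, Morrison, Newman-Taylor and Wang compared two loci of smooth tropical plane curves of genus $g$: the curves of gonality $d$, and the curves whose Newton polygon has expected gonality $d$. They showed that the dimensions agree when $d\geq 3$ and $g\geq\max\{d^3,32\}$. We give a short proof, valid for all $g\geq d^3$. The dimension of the space of curves dual to a triangulation is governed by the triangles along the boundary, and one change of height function keeps these triangles while forcing the gonality to be $d$. Beyond standard facts on subdivisions and tropical curves, we quote only Pick's theorem and an area bound of Fejes T\'oth and Makai.
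\end{abstract}

\maketitle

\section{Introduction}

A smooth tropical plane curve carries two kinds of data: a Newton polygon $P$, and a metric graph $\Gamma$ called its skeleton. For a non-degenerate algebraic curve, Castryck and Cools \cite{CC17} proved that the polygon determines the gonality. The resulting number is the \emph{expected gonality} $\egon(P)$. Leitz, Morrison, Newman-Taylor and Wang predict the same behavior for the divisorial gonality of the skeleton.

\begin{conjecture}[{\cite[Conjecture 1.1]{LMNW}}]\label{conj}
The skeleton $\Gamma$ of a smooth tropical curve with Newton polygon $P$ satisfies $\gon(\Gamma)=\egon(P)$.
\end{conjecture}

They test this prediction on moduli spaces. Among the skeletons of smooth tropical plane curves of genus $g$, let $\mnd{g}{d}$ consist of those of gonality $d$, and let $\mndexp{g}{d}$ consist of those arising from a polygon of expected gonality $d$. Their main result \cite[Theorem 1.2]{LMNW} is the following statement with the extra hypothesis $g\geq 32$, which matters only for $d=3$.

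\begin{theorem}\label{thm:main}
If $d\geq 3$ and $g\geq d^3$, then
\[\dim\bigl(\mnd{g}{d}\bigr)=\dim\bigl(\mndexp{g}{d}\bigr).\]
\end{theorem}

The proof in \cite{LMNW} passes to maximal polygons, and relies on the beehive triangulations and the column vector formula of \cite{CDJMS}. It also uses the theorem of Castryck and Cools together with specialization from curves to graphs, Gauss's theorem on sums of three triangular numbers, and a separate treatment of $d=3$. The proof below needs none of these.

The main new step is that we never construct a triangulation of largest dimension. We take one as given, and subtract from its height function a large multiple of the lattice distance to the boundary, suitably truncated. This preserves the triangles that govern the dimension and leaves room for a grid in the interior. It then remains to rule out polygons of larger expected gonality, and a count of their boundary points shows that they cannot beat one explicit hexagon.

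Several ingredients come from earlier work, and we reprove them in the form we need. From \cite{LMNW} we take the division into two inequalities, the use of the columns of a grid to bound gonality, and the comparison of a wide polygon with a trapezoid and with an area bound. Our hexagon plays the role of their cut rectangles. Lemma~\ref{lem:dim} is a version of the dimension formula of Coles, Dutta, Jiang, Morrison and Scharf \cite[Theorem 1.2]{CDJMS}. Lemma~\ref{lem:scramble} and its proof are a special case of the scramble bound of \cite[Theorem 4.1]{HJJS}, which builds on \cite{vDG} and was carried over to metric graphs in \cite{EEH}. Lemma~\ref{lem:proj} is the familiar projection to a coordinate axis; compare \cite[Lemma 3.2]{LMNW} and \cite[Proposition 1.1]{MZ}. We do not settle Conjecture~\ref{conj}.

\subsection{Organization of the paper}
Section~\ref{sec:background} fixes notation and proves two bounds on gonality. Section~\ref{sec:moduli} computes the dimension attached to a triangulation. The change of height function is in Section~\ref{sec:lower}, and polygons of larger expected gonality are treated in Section~\ref{sec:upper}. Section~\ref{sec:equal} deduces Theorem~\ref{thm:main}.

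\section{Background and definitions}\label{sec:background}

\subsection{Lattice polygons and subdivisions}

A \emph{polygon} $P$ is a two-dimensional convex lattice polygon, considered up to $\Z$-affine transformations. It has area $A$, and it has $r$ boundary lattice points and $g$ interior lattice points. We call $g$ the \emph{genus} and always assume $g\geq 5$. \emph{Row $j$} is the line $y=j$. The \emph{lattice width} $\lw(P)$ is the least $w$ such that $P$ can be placed in the strip $0\leq y\leq w$. Pick's theorem and the theorem of Fejes T\'oth and Makai \cite{FTM} (see also \cite{Sop}) state that
\begin{equation}\label{eq:area}
2A=2g+r-2\qquad\text{and}\qquad A\geq\tfrac38\lw(P)^2.
\end{equation}

Let $h$ be a height function, that is, a real function on a finite set of lattice points. A \emph{face} of $h$ is the set of points where $h-\alpha$ is smallest, for some affine function $\alpha$. For $h$ defined on $P\cap\Z^2$, the convex hulls of the faces form the subdivision of $P$ \emph{induced} by $h$. By a \emph{triangulation} we always mean an induced subdivision into triangles of area $1/2$. We use two standard facts \cite[\S 2.3]{DRS}.
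\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} If $F$ is a face of $\varphi$, then every face of $h|_F$ is a face of $h+N\varphi$ for all large $N$.
\item\label{R2} If each lattice point of $P$ is by itself a face of $h$, then a small generic perturbation of $h$ induces a triangulation that refines the subdivision induced by $h$.
\end{enumerate}

\subsection{Expected gonality}

For $g\geq5$, the expected gonality is two more than the lattice width of the convex hull of the interior lattice points, where a segment has width $0$. In other words, $\egon(P)$ is the least $e$ such that $P$ can be placed with all its interior lattice points in rows $1,\dots,e-1$. In particular $\egon(P)\leq\lw(P)$.

\begin{lemma}\label{lem:strip}
Suppose $\egon(P)=e$ and $g\geq e^3$. Then $P$ can be placed so that its projection to the $y$-axis is $[0,e]$, and so that row $j$ has at least $(e+1)\min\{j,e-j\}$ interior lattice points for $0<j<e$.
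\end{lemma}

\begin{proof}
Place the interior lattice points in rows $1,\dots,e-1$. Let $s(y)$ be the length of the horizontal slice of $P$ at height $y$, a concave function. Some row $i$ has more than $e^2$ interior lattice points, so $s(i)>e^2$. If $P$ met row $-1$, then $s(0)\geq s(i)/(i+1)>1$, and row $0$ would contain an interior lattice point. Likewise $P$ misses row $e+1$. So $P$ lies in $0\leq y\leq e$, and it meets rows $0$ and $e$ because $\lw(P)\geq e$. Finally, concavity gives
\[s(j)\geq \frac{\min\{j,e-j\}}{e-1}\,s(i)>(e+1)\min\{j,e-j\}.\qedhere\]
\end{proof}

\subsection{Metric graphs and gonality}

Let $f$ be a continuous piecewise-linear function with integer slopes on a compact connected metric graph $\Gamma$. Its divisor $(f)$ assigns to each point the sum of the outgoing slopes of $f$, and divisors that differ by some $(f)$ are \emph{equivalent}. An effective divisor has \emph{positive rank} if every point of $\Gamma$ is contained in (the support of) an equivalent effective divisor. The least degree of such a divisor is $\gon(\Gamma)$.

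Suppose that $D$ and $D'=D+(f)$ are effective, and put $D_t=D+(\max\{f,t\})$ for $t\in\R$. Comparing outgoing slopes gives:
\begin{enumerate}[label=($*$)]
\item\label{star} $D_t\geq D$ where $f\leq t$, and $D_t\geq D'$ where $f\geq t$. Thus $D_t$ is effective. Moreover, $D_t$ contains every point of $f^{-1}(t)$ at which $f$ has a positive outgoing slope.
\end{enumerate}

\begin{lemma}\label{lem:scramble}
Suppose $\Gamma$ has disjoint connected subgraphs $K_1,\dots,K_d$, any two of which are joined by $d$ edge-disjoint paths. Then $\gon(\Gamma)\geq d$.
\end{lemma}

\begin{proof}
Suppose there is an effective divisor of positive rank and degree less than $d$. Among all such divisors, let $D$ meet as many of the $K_i$ as possible. It misses one of them, say $K$. Choose an effective $D'=D+(f)$ that meets $K$, and let $t=\max_K f$.

Then $D_t$ meets $K$. If $f$ is constant on $K$, this is immediate from \ref{star}. Otherwise $f$ has a negative outgoing slope at some $u\in K$ with $f(u)=t$. Since $D(u)=0\leq D'(u)$, it also has a positive outgoing slope at $u$, so $D_t$ contains $u$.

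By the choice of $D$, some $K'$ among the $K_i$ is met by $D$ and missed by $D_t$. By \ref{star}, we have $f>t$ somewhere on $K'$, and hence everywhere on $K'$ by connectedness and \ref{star} again. Take $t'$ slightly larger than $t$, so that $f^{-1}(t')$ contains no vertex. Each of the $d$ paths from $K$ to $K'$ crosses this level in the interior of an edge. So $D_{t'}$ contains $d$ distinct points, a contradiction.
\end{proof}

\subsection{Tropical curves}

A smooth tropical curve with Newton polygon $P$ is dual to a triangulation $\Delta$ of $P$. Its vertices, bounded edges and rays correspond to the triangles, interior edges and boundary edges of $\Delta$. The primitive direction of an edge or ray is the dual edge turned through a right angle, so the three outgoing directions at a vertex sum to zero. With lattice lengths, the bounded edges form a metric graph $G$. Deleting the trees that hang from $G$ and smoothing the $2$-valent vertices gives the \emph{skeleton}, a trivalent graph with $3g-3$ edges. All points of a hanging tree are equivalent, so $G$ and the skeleton have the same gonality.

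\begin{lemma}\label{lem:proj}
The skeleton of a smooth tropical curve with Newton polygon $P$ has gonality at most $\lw(P)$.
\end{lemma}

\begin{proof}
Place $P$ so that its height is $\lw(P)$, and let $f$ be the first coordinate function on $G\subset\R^2$. For each ray with primitive direction $(m,m')$ and $m>0$, put $m$ chips at its vertex. The resulting divisor $D$ has degree $\lw(P)$, because these $m$ are the heights of the boundary edges along one side of $P$. Since the directions at a vertex sum to zero, $D+(f)$ is the analogous divisor for the rays pointing left, and is effective.

Let $z\in G$ and $t=f(z)$. If an edge or ray leaves $z$ to the right, then $D_t$ contains $z$ by \ref{star}. Otherwise $z$ is interior to a vertical edge, and $D_t$ contains both ends of that edge. Moving these two chips toward each other at equal speed brings one of them to $z$. So $D$ has positive rank.
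\end{proof}

\section{Tropical moduli spaces}\label{sec:moduli}

Let $\M_\Delta$ be the set of skeletons of the curves dual to a triangulation $\Delta$. The edge lengths $(\ell_{pq})$ of these curves, indexed by the interior edges $pq$ of $\Delta$, are exactly the positive solutions of the equations
\begin{equation}\label{eq:close}
\sum_{q\text{ adjacent to }p}\ell_{pq}\,(q-p)=0\qquad\text{for each interior lattice point }p,
\end{equation}
which say that the cycles close up. Thus $\M_\Delta$ is a linear image of a relatively open cone. In each genus there are finitely many $\Delta$ up to equivalence \cite[\S 2]{BJMS}, and $\mndexp{g}{d}$ is the union of the $\M_\Delta$ over polygons of genus $g$ and expected gonality $d$. As in \cite{LMNW}, the dimension of a locus is the largest dimension of a ball in it.

A \emph{rim triangle} of $\Delta$ is a triangle with one side on $\partial P$, its \emph{base}, whose third vertex, its \emph{apex}, is interior to $P$. For an interior lattice point $p$, let $\rho_p\in\{0,1,2\}$ be the dimension of the span of the base directions of the rim triangles with apex $p$. Put
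\[\rho(\Delta)=\sum_p\rho_p .\]
There are $r$ boundary edges, so $\rho(\Delta)\leq r$.

An \emph{ear} is a triangle with two sides on $\partial P$. It corresponds to a leaf of $G$. Removing an ear leaves a triangulation of a smaller polygon with the same interior lattice points, and hence the same genus and expected gonality. This does not change $\M_\Delta$, and it keeps every rim triangle. So every $\M_\Delta$ comes from a triangulation without ears.

\begin{lemma}\label{lem:dim}
We have $\dim(\M_\Delta)\geq g-3+\rho(\Delta)$, with equality if $\Delta$ has no ears.
\end{lemma}

\begin{proof}
Removing ears does not decrease $\rho$, so we may assume there are none. Then the skeleton is $G$ with its $2$-valent vertices smoothed. We count the linear relations among its $3g-3$ edge lengths.

The linear forms $\sum\gamma_{pq}\ell_{pq}$ that vanish on the solutions of \eqref{eq:close} are those with
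\[\gamma_{pq}=\langle\xi_p-\xi_q,\;q-p\rangle,\]
where $\xi_p\in\R^2$ is arbitrary for interior $p$, and $\xi_p=0$ for $p\in\partial P$. The form determines $\xi$. Indeed, if $\gamma=0$ and $\xi$ vanishes at two vertices of a triangle, then it vanishes at the third, and this propagates inward from the boundary.

The form is a relation among the edge lengths of the skeleton exactly when its coefficients agree at each $2$-valent vertex of $G$. This means that $\gamma_{pb}=\gamma_{pb'}$ for each triangle $pbb'$ with $bb'\subset\partial P$, that is, $\langle\xi_p,b-b'\rangle=0$. These are $\rho_p$ independent conditions on each interior $\xi_p$. So the relations form a space of dimension $2g-\rho(\Delta)$, and $\dim(\M_\Delta)=3g-3-2g+\rho(\Delta)$.
\end{proof}

\section{A lower bound on $\dim(\mnd{g}{d})$ for large genus}\label{sec:lower}

This section proves the following.

\begin{proposition}\label{prop:lower}
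Let $d\geq3$, and let $\Delta$ be a triangulation of a polygon $P$ with $\egon(P)=d$ and $g\geq d^3$. Then $P$ has a triangulation $\Delta'$ that contains every rim triangle of $\Delta$ and satisfies $\M_{\Delta'}\subseteq\mnd{g}{d}$.
\end{proposition}

\subsection{Construction of $\Delta'$}

Place $P$ as in Lemma~\ref{lem:strip}, and let $h$ induce $\Delta$. For each side $\sigma$ of $P$, let $\lambda_\sigma$ be the lattice distance from $\sigma$. This is an affine function that is nonnegative on $P$, vanishes on $\sigma$, and maps $\Z^2$ onto $\Z$. The sequence
\[c_j=2-2^{\,1-\min\{j,\,d-j\}}\qquad(0\leq j\leq d)\]
is strictly concave. It has $c_0=c_d=0$ and $c_1=c_{d-1}=1$, and its other terms lie strictly between $1$ and $2$. On $P\cap\Z^2$ define
\[\psi(x,y)=\min\Bigl\{c_y,\ \min_\sigma\lambda_\sigma(x,y)\Bigr\}.\]
Let $B_\sigma$ be the set where $\psi=\lambda_\sigma$, and let $S_j$ be the set of points of row $j$ where $\psi=c_j$. These sets cover $P\cap\Z^2$. Each nonempty $B_\sigma$ is a face of $-\psi$. By strict concavity of $c$, so is each $S_j$ and each $S_j\cup S_{j+1}$.

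The set $S_j$ is cut out by the inequalities $\lambda_\sigma\geq c_j$, so it is a string of consecutive points. For $j=0,d$ it consists of all lattice points of $P$ in the row, and for $j=1,d-1$ of the interior ones. For $2\leq j\leq d-2$ it consists of interior points, and contains all of those in the row except possibly the first and last. Indeed, a horizontal side has $\lambda_\sigma\geq2$ on the row, and for any other side $\lambda_\sigma$ is strictly monotone along the row. Lemma~\ref{lem:strip} now gives
\[|S_j|\geq d+1\qquad(1\leq j\leq d-1).\]

The function $h$ is strictly convex along each row. On each of $S_2,\dots,S_{d-2}$, replace it by a strictly convex function whose first $d$ successive differences equal those of $h$ along $S_1$. This changes nothing on the sets $B_\sigma$, since $\psi$ is an integer on $B_\sigma$ and $c_2,\dots,c_{d-2}$ are not integers. For large $N$, \ref{R1} shows that the following sets are faces of $h-N\psi$.
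\begin{enumerate}[label=(\alph*)]
\item Each single lattice point, since it lies in some $B_\sigma$ or some $S_j$.
\item The vertex set of each rim triangle of $\Delta$. If the base lies on $\sigma$, then $\lambda_\sigma$ takes the values $0,0,1$ at the vertices, because the area is $1/2$. Since $\psi\geq1$ at interior points, all three vertices lie in $B_\sigma$.
\item For $1\leq i\leq d$ and $1\leq j\leq d-3$, the vertex set of the parallelogram spanned by the $i$th unit segments of $S_j$ and $S_{j+1}$. Indeed, $h$ has the same slope on these two segments and is strictly convex along both rows, so they form a face of $h$ restricted to $S_j\cup S_{j+1}$.
\end{enumerate}
By (a) and \ref{R2}, a small perturbation of $h-N\psi$ induces a triangulation $\Delta'$. By (b), it contains every rim triangle of $\Delta$. Each parallelogram in (c) is a union of two triangles of $\Delta'$. By \ref{R1}, each trapezoid
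\[T_j=\conv(S_j\cup S_{j+1})\qquad(0\leq j\leq d-1)\]
is also a union of triangles of $\Delta'$.

\subsection{Curves of gonality $d$}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $G$ be the bounded part of a curve dual to $\Delta'$, and identify its vertices with the triangles of $\Delta'$. By Lemma~\ref{lem:proj}, $\gon(G)\leq d$.

For $1\leq i\leq d$, let the \emph{column} $K_i$ be the subgraph spanned by the triangles having as a side the $i$th unit segment of one of $S_1,\dots,S_{d-2}$; see Figure~\ref{fig:columns}. The columns are connected by (c). They are disjoint because a triangle has at most one horizontal side.

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[scale=0.8]
\foreach \i/\shade in {1/15,2/35,3/15,4/35}
  \filldraw[fill=black!\shade,draw=black!60] (\i,0)--(\i+1,1)--(\i+2,2)--(\i+1,3)--(\i+1,2)--(\i,1)--cycle;
\draw[thick] (0,0) rectangle (8,4);
\draw[thick] (0,0)--(2,2)--(0,4) (8,0)--(6,2)--(8,4);
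\draw[thick] (1,1)--(7,1) (2,2)--(6,2) (1,3)--(7,3);
\foreach \x in {0,...,8} \foreach \y in {0,...,4} \fill (\x,\y) circle (1.3pt);
\node at (6,0.5) {$T_0$}; \node at (6,1.4) {$T_1$};
\node at (6,2.6) {$T_2$}; \node at (6,3.5) {$T_3$};
\node at (0.5,2) {$L$}; \node at (7.5,2) {$R$};
\end{tikzpicture}
\caption{The trapezoids and the columns (shaded) for $d=4$, drawn in a short polygon.}
\label{fig:columns}
\end{figure}

Fix $i<i'$. The triangles in each trapezoid form a path in $G$ running from left to right. So each of $T_0,\dots,T_{d-2}$ contains a path from $K_i$ to $K_{i'}$, which gives $d-1$ paths.

For one more, let $L$ and $R$ be the parts of $P$ to the left and to the right of the trapezoids. Since $S_1,\dots,S_{d-1}$ are interior to $P$, each of $L$ and $R$ meets every height $0<y<d$ in an interval of positive length. Hence each has connected interior and shares a side with both $T_0$ and $T_{d-1}$. Leave $K_i$ to the left along $T_0$, pass through $L$, $T_{d-1}$ and $R$, and return along $T_0$ from the right to $K_{i'}$. These $d$ paths are edge-disjoint, so $\gon(G)\geq d$ by Lemma~\ref{lem:scramble}.
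\end{proof}

\section{An upper bound for polygons of larger expected gonality}\label{sec:upper}

In this section we fix $d\geq3$ and $g\geq d^3$, and prove the following.

\begin{proposition}\label{prop:upper}
If $\Delta$ is a triangulation of a polygon of genus $g$ and expected gonality greater than $d$, then $\dim(\M_\Delta)\leq\dim\bigl(\mndexp{g}{d}\bigr)$.
\end{proposition}

\subsection{Boundary points of wide polygons}

\begin{lemma}\label{lem:wide}
A polygon of genus $g$ and lattice width $w\geq d+1$ has
\[r\leq \frac{2g}{d}+2d+4.\]
\end{lemma}

\begin{proof}
Place the polygon in $0\leq y\leq w$, and let $m$ be the total length of its slices in rows $0$ and $w$. Each intermediate row has at most two boundary points, so $r\leq m+2w$. The convex hull of the two slices has area $mw/2\leq A$. Hence $r\leq 2A/w+2w$. Put $e=d+1$.

\begin{itemize}
\item \underline{Case 1: $A\geq ew$.} Since $(w-e)(A-ew)\geq0$, we have $A/w+w\leq A/e+e$. So $er\leq 2A+2e^2=2g+r-2+2e^2$, which is the claim.
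\item \underline{Case 2: $A<ew$.} By \eqref{eq:area}, $w<8e/3<d^2+2$. So $w\leq d^2+1\leq g/d+1$, and $r=2A-2g+2<2e(g/d+1)-2g+2=2g/d+2d+4$.\qedhere
\end{itemize}
\end{proof}

\subsection{A hexagon}

Let $n=\lceil g/(d-1)\rceil$.

\begin{lemma}\label{lem:hexagon}
Some polygon of genus $g$ and expected gonality $d$ has a triangulation $\Delta_0$ with $\rho(\Delta_0)\geq 2n+1$.
\end{lemma}

\begin{proof}
The number $g+2-(n-2)(d-1)$ lies between $d+2$ and $2d$. Write it as $a+b$ with $a\leq b\leq a+1$. Then $d/2<a\leq b\leq d$ and $b\geq3$, so the sequence
\[(H_0,H_1,\dots,H_{n+1})=(0,a,d,\dots,d,b,0)\]
is concave. Let $P_0$ be the convex hull of the points $(x,H_x)$, a possibly degenerate hexagon. Its genus is $\sum_{x=1}^n(H_x-1)=g$. Its interior lattice points lie in rows $1,\dots,d-1$, and they include a $(d-1)\times(d-1)$ block because $n>d$. So $\egon(P_0)=d$.

For $1\leq x\leq n$, let $V_x$ be the segment from $(x,0)$ to $(x,H_x)$. Form $\Delta_0$ by joining every lattice point of $V_x$ to both $(x-1,H_{x-1})$ and $(x+1,0)$. To see that $\Delta_0$ is induced by a height function, cut $P_0$ along the $V_x$ and along the diagonals from $(x,H_x)$ to $(x+1,0)$ for $1\leq x<n$. These chords do not cross, so the sum $\varphi$ of the distances to their lines induces this dissection. Each piece has all but one of its lattice points on some $V_x$, and so has only one subdivision with all lattice points as vertices. By \ref{R1}, the function $x^2+y^2+N\varphi$ induces $\Delta_0$ for large $N$.

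For $1\leq x\leq n$, the point $(x,1)$ is the apex of a rim triangle whose base is the lower boundary edge over $[x,x+1]$. The point $(x,H_x-1)$ is the apex of one whose base is the upper boundary edge over $[x-1,x]$. These two points coincide only if $x=1$ and $a=2$, and then the two bases are not parallel. So each $V_x$ contributes at least $2$ to $\rho(\Delta_0)$. Finally, $(n,b-1)$ is the apex for both upper edges at $(n,b)$, whose slopes $b-d$ and $-b$ differ. This contributes one more.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We may assume that $\Delta$ has no ears. Since $g\geq d^3$,
\[n\geq\frac{g}{d-1}=\frac gd+\frac{g}{d(d-1)}>\frac gd+d+1.\]
The polygon of $\Delta$ has lattice width at least $d+1$, so Lemma~\ref{lem:wide} gives $r<2n+2$. Hence $\rho(\Delta)\leq r\leq 2n+1\leq\rho(\Delta_0)$. By Lemma~\ref{lem:dim},
\[\dim(\M_\Delta)\leq\dim(\M_{\Delta_0})\leq\dim\bigl(\mndexp{g}{d}\bigr).\qedhere\]
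\end{proof}

\section{Equality of $\dim(\mnd{g}{d})$ and $\dim(\mndexp{g}{d})$ for large genus}\label{sec:equal}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Among triangulations of polygons of genus $g$ and expected gonality $d$, choose $\Delta$ without ears so that $\dim(\M_\Delta)=\dim\bigl(\mndexp{g}{d}\bigr)$. The triangulation $\Delta'$ of Proposition~\ref{prop:lower} has $\rho(\Delta')\geq\rho(\Delta)$, so Lemma~\ref{lem:dim} gives
\[\dim\bigl(\mnd{g}{d}\bigr)\geq\dim(\M_{\Delta'})\geq\dim(\M_\Delta)=\dim\bigl(\mndexp{g}{d}\bigr).\]

Conversely, a polygon of genus $g$ and expected gonality $e<d$ has lattice width $e$ by Lemma~\ref{lem:strip}. By Lemma~\ref{lem:proj}, it yields no skeleton of gonality $d$. So $\mnd{g}{d}$ is covered by $\mndexp{g}{d}$ and finitely many cones coming from polygons of expected gonality greater than $d$. By Proposition~\ref{prop:upper}, none of these cones has dimension exceeding $\dim\bigl(\mndexp{g}{d}\bigr)$.
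\end{proof}

\end{document}
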